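\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{A dense set of hybrid percolation transitions\\ in networks of networks with random matching of nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study percolation in a network of Poisson networks (layers) whose nodes are matched at random along the links of a fixed random supernetwork. This model was predicted to have a finite sequence of transitions, at which layers of increasing superdegree are activated. The prediction rests on an average over the neighbors of a layer. We analyze the message passing equations without this average and obtain a different phase diagram. Let $c$ be the mean degree of a layer, $r$ the probability that an interlink is an interdependency, and $p$ the fraction of undamaged nodes. The layers in the giant component of the supernetwork start to percolate continuously at $p=1/[c(1-r)]$. The transitions that follow have their first accumulation point at the threshold $p_*$ of a long chain of layers. When $c(1-r)^2$ is small, hybrid transitions, each combining a jump and a singularity, are dense in the whole interval $[p_*,1]$. They are also dense in $[0.99,1]$ for the previously studied values $c=20$, $r=0.9$. The positions of the transitions that we construct do not depend on the superdegree distribution.
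\end{abstract}

\maketitle

\section{Introduction}

Infrastructures, cells and other complex systems often consist of several networks that need each other in order to function \cite{Review}. Their robustness is measured by the size of the giant mutually connected component as a function of the fraction $p$ of undamaged nodes \cite{Buldyrev,Son}. In two fully interdependent random networks this component appears at a hybrid transition, where a jump is followed by a square-root singularity \cite{Baxter}. For Poisson layers its size has been established rigorously \cite{Molloy,JM}. Partial interdependence can make the transition continuous \cite{Parshani}.

When there are many layers, the pattern of interdependencies is itself a network, called the supernetwork. Gao {\it et al.} solved tree and regular supernetworks and gave self-consistency equations for a general one \cite{Gao1,Gao2}. Bianconi and Dorogovtsev considered layers with heterogeneous numbers of interlinks (superdegrees). They first let every node choose its partner layers separately \cite{BD2}, and then fixed a random supernetwork and matched the nodes of adjacent layers at random \cite{BD3}. In both cases they obtained a finite sequence of transitions, at which layers of larger and larger superdegree begin to percolate. Finite sequences of transitions have since been found in small trees of weakly interdependent layers \cite{Liu} and in multiplex networks with heterogeneous node activity \cite{KB}.

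Here we return to the model of Ref.~\cite{BD3}. Its solution for a random supernetwork assumes that the state of a layer depends only on its superdegree. We show that this assumption fails, and we analyze the model without it. For all $c$ and $r$ we find the exact percolation threshold and a necessary and sufficient condition for the number of transitions to be infinite. Our main result is that for strong partial interdependence there is a sharp value $p_*$ with the following property. Only finitely many transitions lie below any $p<p_*$, while {\em every} subinterval of $[p_*,1]$ contains a hybrid transition. The precise statements are collected in Sec.~\ref{summary}.

The transitions come from finite groups of layers that are cut off from the rest by inactive layers. The idea that rare finite regions produce singularities goes back to Griffiths \cite{Griffiths}, and finite clusters are known to give a dense set of atoms in the spectrum of quantum percolation \cite{Chayes}. Our finite systems are nonlinear, and their thresholds are not explicit. We therefore tune a threshold to a prescribed value by a greedy procedure modeled on the expansion of a number in a noninteger base \cite{Renyi}. Infinite staircases of jumps also occur in explosive percolation \cite{Nagler}, where they vary from sample to sample. Here their positions are deterministic.

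\section{Network of networks with a fixed supernetwork}

There are $M$ layers of $N$ nodes, each an independent Poisson (Erd\H{o}s--R\'enyi) network of mean degree $c$. The layers are the vertices of a supernetwork ${\cal G}$. We write ${\cal N}(\alpha)$ for the set of neighbors of layer $\alpha$, and call a layer of superdegree one a {\em leaf}. For every link of ${\cal G}$ the nodes of the two layers are paired by an independent uniform matching. Each of these interlinks is a reciprocal interdependency with probability $r$. Each node is undamaged with probability $p\in(0,1]$. We use the notation
\begin{equation}
t=1-r,\quad \kappa=ct,\quad \lambda=ct^2,\quad \nu=1-rp,\quad g(s)=1-e^{-s},\quad \phi(s)=\frac{s}{g(s)},
\end{equation}
with $\phi(0)=1$.

A node belongs to the mutually connected component when it is undamaged, a neighbor in its layer belongs to the component, and so do all nodes interdependent with it. These conditions are implemented by the cavity messages of Ref.~\cite{BD3}, which are set to one and then iterated. We let $N\to\infty$ at a fixed number of iterations, and then let the number of iterations grow. This order of limits is part of our definition of the fraction $S_\alpha$ of nodes of layer $\alpha$ in the component.

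As $N\to\infty$ the neighborhood of a node becomes a tree, even if ${\cal G}$ has loops, because a short path of interlinks closes with probability $O(1/N)$. The incoming messages are therefore independent. The number of positive messages that a node receives within its layer is Poisson with mean $s_\alpha=cS_\alpha$. Let $w_{\alpha\to\beta}$ be the probability that an interlink from layer $\alpha$ does not disable its end node in layer $\beta$. The iteration decreases to the greatest solution of
\begin{align}
w_{\alpha\to\beta}&=t+rp\,g(s_\alpha)\prod_{\gamma\in{\cal N}(\alpha)\setminus\beta}w_{\gamma\to\alpha},\label{w}\\
s_\alpha&=cp\,g(s_\alpha)\prod_{\beta\in{\cal N}(\alpha)}w_{\beta\to\alpha}\equiv\Phi_\alpha(s).\label{s}
\end{align}
These are the no-feedback equations of Ref.~\cite{Gao2} for Poisson layers. Iterating Eq.~(\ref{w}) at fixed $s$ gives
\begin{equation}
\Phi_\alpha(s)=c\,\Big\langle\prod_{v\in{\cal C}}p\,g(s_{\alpha(v)})\Big\rangle,\label{cluster}
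\end{equation}
where ${\cal C}$ is the cluster of interdependent nodes containing a random node of layer $\alpha$, and $\alpha(v)$ is the layer of $v$.

From now on $s$ denotes the greatest solution unless stated otherwise. We use two properties repeatedly, also on infinite supernetworks.
\begin{itemize}
\item[(a)] {\em Comparison.} The map $\Phi$ increases with $s$ and $p$, and when links of ${\cal G}$ are deleted. Hence every {\em subsolution}, that is every $s'\ge0$ with $s'\le\Phi(s')$, lies below the greatest solution. For $s'_\alpha>0$ the condition reads $\phi(s'_\alpha)\le cp\prod_\beta w_{\beta\to\alpha}$.
\item[(b)] {\em Limits.} Since $s_\alpha\le c$, clusters of more than $R$ nodes contribute at most $c\,g(c)^R$ to Eq.~(\ref{cluster}). A pointwise limit of solutions is thus a solution, even if the supernetwork is modified farther and farther away along the sequence. Together with (a), this shows that $s$ is nondecreasing and right-continuous in $p$.
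\end{itemize}

\section{Difference between a fixed and an averaged supernetwork}\label{diff}

We call a layer {\em active} if $s_\alpha>0$. An inactive layer sends $w=t$ to all its neighbors. Every message satisfies $w\le1-re^{-c}$. Since $\phi(s)>1$ for $s>0$, a layer is inactive for all $p$ if its superdegree is at least $Q$, where $Q$ is any fixed integer with $c(1-re^{-c})^Q\le1$. We call such a layer a {\em hub}.

For a random supernetwork, Ref.~\cite{BD3} assigns the same value $S_q$ to all layers of superdegree $q$ and obtains
\begin{equation}
S_q=p\,(t+r\Sigma)^q\,g(cS_q),
\end{equation}
with a single order parameter $\Sigma$. Such an average is natural when each node samples its own partner layers, as in Ref.~\cite{BD2}. On a fixed supernetwork, however, all $N$ nodes of a layer see the same layers. A leaf attached to a hub obeys $s=\kappa p\,g(s)$, whereas a leaf attached to an active layer receives $w>t$ and has a larger $s$. The superdegree does not determine $S_\alpha$.

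The difference is largest at $r=1$. If a connected supernetwork contains a loop, then ${\cal C}$ is infinite and Eq.~(\ref{cluster}) vanishes, as in the single loop solved in Ref.~\cite{BD3}. Only finite tree components of the supernetwork can then percolate, so no transition at $r=1$ involves its giant component. In the following we take $0<r<1$.

We call a finite subtree of ${\cal G}$ {\em insulated} when all messages entering it equal $t$. This happens, for example, if all its outside neighbors are hubs. An insulated tree obeys a closed finite system of equations, which we study next.

\section{Tree supernetwork with an inactive boundary}

\subsection{Nature of the jumps}\label{hybrid}

We first show that every jump in an insulated tree is hybrid. Take a connected cluster of layers that are active at $p_0<1$, maximal with this property, and set all other layers to zero. In the variables $z_\alpha=\ln s_\alpha$ its equations read $z=\Psi(z,p)$, with $\Psi$ analytic. By Eq.~(\ref{cluster}), the Jacobian $\partial\Psi/\partial z$ at the solution $z_0$ has positive entries. Let $\chi$ be its Perron eigenvalue and $v>0$ its eigenvector.

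If $\chi<1$, the implicit function theorem gives an analytic branch of solutions through $(z_0,p_0)$. By (a), this branch is a lower bound for $s$ on both sides of $p_0$. Just below $p_0$ the greatest solution lies between the branch and its value at $p_0$, and it solves the same equations. By local uniqueness it coincides with the branch, so the cluster has no jump.

If $\chi\ge1$, then for small $h>0$ and $p\ge p_0$ we have
\[
\Psi(z_0+hv,p)\ge z_0+hv-Ch^2+\ln(p/p_0)
\]
with a constant $C>0$, because every term of Eq.~(\ref{cluster}) contains a factor $p$. Choosing $Ch^2=\ln(p/p_0)$ gives a subsolution. Every layer of the cluster therefore satisfies
\begin{equation}
s_\alpha(p)-s_\alpha(p_0)\ge b\sqrt{p-p_0}\label{sqrt}
\end{equation}
for some $b>0$ and all $p$ slightly above $p_0$. In particular, Eq.~(\ref{sqrt}) holds at every jump. By a hybrid transition we mean a jump accompanied by such a singularity.

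\subsection{The simplest case: a chain of layers}\label{chain}

Consider layers $1,\dots,L$ in a row, with layer $1$ attached to a hub, labeled $0$. We put $F_i=w_{i\to i+1}/t$, $B_i=w_{i\to i-1}/t$ and $A_i=rp\,g(s_i)$. Equations (\ref{w}) and (\ref{s}) become
\begin{gather}
F_i=1+A_iF_{i-1},\qquad B_i=1+A_iB_{i+1},\label{FB}\\
\Phi_i=\frac{\lambda}{r}A_iF_{i-1}B_{i+1}=\frac{\lambda}{r}F_{i-1}(B_i-1)=\frac{\lambda}{r}(F_i-1)B_{i+1},\label{Phi}
\end{gather}
with $F_0=1$ and $B_{L+1}=1/t$. An active layer has $\phi(s_i)=\lambda pF_{i-1}B_{i+1}$. In an infinite chain $F_i,B_i\le1/\nu$.

We say that a chain {\em survives} if $s_1>0$. Let $\theta_L$ be the infimum of the $p\le1$ at which the chain of length $L$ survives, with $\theta_L=\infty$ if there is none. For $\kappa>1$ we have $\theta_1=1/\kappa$. Deleting the last layer shows that $\theta_L\le\theta_{L+1}$, and we define
\begin{equation}
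p_*=\lim_{L\to\infty}\theta_L .
\end{equation}

{\em The finite thresholds are distinct.} We first note that $\theta_L<1/\lambda$ if $\lambda\ge1$. Indeed, at $p=1/\lambda$ we can choose $s_L,\dots,s_1>0$ in turn so that $\phi(s_i)<\lambda pB_{i+1}$. These strict inequalities persist when $p$ is slightly lowered.

Now take the chain of length $L+1$ at $p=\theta_{L+1}\le1$, so that $\lambda p<1$. By right-continuity, $\phi(s_1)=\lambda pB_2$ even if $s_1=0$. This forces $B_2>1$ and hence $s_2>0$. The shifted vector $(0,s_1,\dots,s_L)$ is a subsolution, so $s_i\le s_{i+1}$, and all layers $i\ge2$ are active. Deleting the last layer then strictly increases $B_2,\dots,B_{L+1}$, which gives $\phi(s_i)<\lambda pF_{i-1}B_{i+1}$ for all $i\le L$. We can raise $s_1$ and lower $p$ slightly and still have a subsolution. Hence $\theta_L<\theta_{L+1}$.

{\em Bounds on $p_*$.} Survival requires $\lambda pB_2>1$, while $B_2\le1/\nu+(rp)^{L-1}/t$. Letting $L\to\infty$ we find
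\begin{equation}
\nu\le\lambda p\qquad\text{for } p_*\le p\le1 .\label{nu}
\end{equation}
Upper bounds on $p_*$ follow from subsolutions of the infinite chain. Let $\lambda$ be small and $\kappa\ge7$, and choose $p\le1$ so that $\nu=\lambda/7$. Take $s_i=\min(i,m)$ with $m=\lceil2\ln(1/\nu)\rceil$. For $i\ge m$ we have $B_i\ge1/(\nu+\nu^2)$. Moreover $(1-\nu)^m\to1$ as $\nu\to0$, and $\prod_{j\ge1}g(j)>0.504$. It follows that $B_i\ge1/(2\nu)$ and $F_{i-1}\ge s_i/2$ for all $i$. Then $\lambda pF_{i-1}B_{i+1}\ge7ps_i/4\ge1.6s_i\ge\phi(s_i)$, so
\begin{equation}
\lambda/7\le1-rp_*\le\lambda .\label{window}
\end{equation}
For $c=20$ and $r=0.9$, the values in Fig.~4 of Ref.~\cite{BD3}, we have $\lambda=0.2$ and $\kappa=2$. The following is a subsolution at $p=0.99$, and so $p_*\le0.99$:
\begin{equation}
\begin{array}{l|ccccc}
i&1&2&3&4&\ge5\\ \hline
s_i&0.6&1.8&3&4&5\\
F_{i-1}\ge&1&1.40&2.04&2.72&3.38\\
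B_{i+1}\ge&7.16&8.28&8.60&8.69&8.69\\
\lambda pF_{i-1}B_{i+1}\ge&1.41&2.29&3.47&4.68&5.81\\
\phi(s_i)\le&1.33&2.16&3.16&4.08&5.04
\end{array}\label{table}
\end{equation}

{\em The first layer is activated by a jump.} Let $\lambda<1/4$ and $rp\ge3/4$. We claim that, for $L\ge3$,
\begin{equation}
s_1=0\qquad\text{or}\qquad s_1>1/20 .\label{gap}
\end{equation}
The argument also applies to infinite chains and to chains with branches attached to the layers $i\ge3$.

Suppose that $0<s_1\le1/20$. We freeze all layers other than $1$ and $2$ and put $y=\lambda pB_3$. Then
\[
\phi(s_1)=\lambda p+rpy\,g(s_2),\qquad \phi(s_2)=y\,[1+rp\,g(s_1)],
\]
where the first equation guarantees $s_2>0$. Equation (\ref{Phi}) gives $s_2\le F_1\phi(s_1)/(rp)\le1.44$, since $F_1\le1.05$. The inequality $\phi'(s)\le1/2+s/6$ then yields $\phi'(s_1)\phi'(s_2)<0.38$. On the other hand, $y=\phi(s_2)/F_1$ and $\phi(s_2)^2e^{-s_2}=[(s_2/2)/\sinh(s_2/2)]^2\ge0.84$. Therefore
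\[
(rpy)^2e^{-s_1-s_2}>0.40>\phi'(s_1)\phi'(s_2).
\]
We can thus increase both $s_1$ and $s_2$ slightly so that the right-hand side of each equation grows more than its left-hand side. The result is a subsolution above the greatest solution, a contradiction. This proves Eq.~(\ref{gap}).

For $\lambda<1/4$ and $p_*\le1$, Eq.~(\ref{nu}) gives $rp_*>3/4$. Hence $\theta_L$ is a jump for all large $L$. By (b), the infinite chain survives for all $p\ge p_*$.

\subsection{Chain with leaves}\label{leaves}

We now attach $n_i$ leaves to layer $i$ of the infinite chain. A leaf attached to a layer of value $s$ has a value $\sigma$ that satisfies
\begin{equation}
\sigma=\kappa u+\frac{ru}{t+ru}\,s,\qquad u=p\,g(\sigma).\label{leaf}
\end{equation}
Let $\sigma(s)$ be the greatest root, which increases with $s$ and $p$. The leaf sends the message
\[
\omega(s)=1-\eta(s),\qquad \eta(s)=r(1-p)+rp\,e^{-\sigma(s)} .
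\]
Equations (\ref{FB}) and (\ref{Phi}) remain valid with
\begin{equation}
A_i=rp\,g(s_i)\,\omega(s_i)^{n_i}.
\end{equation}
Indeed, a subsolution of these reduced equations, completed by $\sigma(s_i)$ on the leaves, is a subsolution of the full equations. Conversely, the greatest solution of the full equations is a subsolution of the reduced ones. We write $\sigma_i=\sigma(s_i)$.

Expanding Eq.~(\ref{FB}) expresses $\Phi_i$ as a sum over the finite intervals $I\subset\{1,2,\dots\}$ containing $i$,
\begin{equation}
\Phi_i=\frac{\lambda}{r}\sum_{I\ni i}\ \prod_{j\in I}A_j .\label{intervals}
\end{equation}

Fix $\lambda<1/4$ and $p_*\le p<p'<1$. Our aim is to build an insulated tree with a jump in $(p,p']$.

{\em The greedy chain.} Choose $K\ge3$ and set $n_i=0$ for $i<K$. For $k=K,K+1,\dots$, let $n_k$ be the largest number such that the chain $(n_K,\dots,n_k,0,0,\dots)$ survives at $p$. Then the chain
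\[
X_k=(n_K,\dots,n_{k-1},n_k+1,0,0,\dots)
\]
does not survive at $p$. Call a chain {\em $k$-admissible} if it survives at $p$ and agrees with the greedy choice up to layer $k$, whatever its later entries. If every $(k-1)$-admissible chain has $s_k>0$, then $n_k<Q$. We verify this in Secs.~\ref{small} and \ref{example}. The complete greedy chain then survives, by (b) and Eq.~(\ref{gap}).

{\em Two inequalities.} The failure of $X_k$ constrains every $k$-admissible chain. Write $\omega=\omega(s_k)$, and suppose that an infinite tail without leaves, receiving the message $\omega F_k$ from the left, has a subsolution that returns the message $B^0$. Then
\begin{equation}
B_{k+1}>\omega(s_k)B^0 .\label{G1}
\end{equation}
Otherwise we could keep $s_1,\dots,s_k$ and use this subsolution on the tail of $X_k$. The product $A_kB_{k+1}$ would be replaced by $\omega A_kB^0$, which is not smaller, so no $\Phi_i$ with $i\le k$ would decrease. The tail would receive $1+\omega A_kF_{k-1}\ge\omega F_k$. Thus $X_k$ would survive.

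Second, if $B_{k+1}\ge2$, then
\begin{equation}
\omega(s_{k+1})^{n_{k+1}}>\omega(s_k)^2 .\label{G2}
\end{equation}
Suppose not. In passing to $X_k$ at fixed $s$, the weight $A_k$ is multiplied by $\omega$, the weight $A_{k+1}$ is multiplied by at least $\omega^{-2}$, and later weights do not decrease. For $i>k$ no term of Eq.~(\ref{intervals}) decreases, since an interval containing $i$ and $k$ also contains $k+1$. For $i\le k$ the product $A_kB_{k+1}$ does not decrease, because $\omega+(B_{k+1}-1)/\omega\ge B_{k+1}$. So $s$ would be a subsolution for $X_k$, again a contradiction.

When $\eta(s_{j-1})\le1/2$, taking logarithms in Eq.~(\ref{G2}) with $k=j-1$ gives $n_j\eta(s_j)\le3\eta(s_{j-1})$. Inserting the expression for $\eta$, we obtain
\begin{equation}
n_je^{-\sigma_j}\le3\,(e^{-\sigma_j}+e^{-\sigma_{j-1}}).\label{count}
\end{equation}

{\em A distant leaf has little effect.} Let $\mu(x)=x/(e^x-1)=d\ln g/d\ln x$, a decreasing function with $\mu(x)\le2xe^{-x}$ for $x\ge1$. Suppose that the complete greedy chain has all layers active, and that for some $h>0$ and all $j\ge J$,
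\begin{equation}
\sigma_je^{-4h}\ge2,\qquad -\ln\omega(s_je^{-2h})\le h,\qquad \mu(s_je^{-2h})+2n_j\,\mu(\sigma_je^{-4h})\le\frac{\nu}{8}.\label{crit}
\end{equation}
We show that $X_k$ then survives at $p'$ for large $k$.

Let $j\ge J$ and $0\le\zeta\le2h$. Replacing $\sigma_j$ by $\sigma_je^{-2\zeta}$ lowers $u$ by at most a factor $e^{-\zeta}$, because $\mu(2)<1/2$. Equation (\ref{leaf}) therefore gives $\sigma(s_je^{-\zeta})\ge\sigma_je^{-2\zeta}$. By the last condition in Eq.~(\ref{crit}),
\begin{equation}
\ln A_j(s_je^{-\zeta})\ge\ln A_j(s_j)-\nu\zeta/8 .\label{sens}
\end{equation}

Regard the terms of Eq.~(\ref{intervals}) as a probability distribution on $I$. An interval that reaches layer $l-1\ge i$ extends to $l$ with probability $1-1/B_l\le1-\nu$. The same bound holds to the left, with $F$ in place of $B$. So $j\in I$ with probability at most $\rho^{2|i-j|}$, where $\rho=\sqrt{1-\nu}$.

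Now add one leaf to layer $k\ge J$ and raise $p$ to $p'$. The latter raises every $\ln A_j$ by at least $\epsilon=\ln(p'/p)$. As a trial vector we take $s'_j=s_je^{-\zeta_j}$, with $\zeta_j=2h\rho^{|j-k|}$ for $j\ge J$ and $\zeta_j=0$ for $j<J$. Jensen's inequality and Eq.~(\ref{sens}) give
\begin{equation}
\ln\frac{\Phi_i(s')}{s_i}\ \ge\ \epsilon-h\rho^{2|i-k|}-\frac{\nu}{8}\sum_j\rho^{2|i-j|}\zeta_j\ \ge\ \epsilon-2h\rho^{|i-k|}.
\end{equation}
Here we used $\rho^{|i-j|+|j-k|}\le\rho^{|i-k|}$ and $\sum_j\rho^{|i-j|}\le4/\nu$. The right-hand side exceeds $-\zeta_i$ for $i\ge J$. It is positive for $i<J$ once $k$ is large. Hence $s'$ is a subsolution. Deleting the leaves beyond layer $k$ shows that $X_k$ survives at $p'$.

{\em A finite tree.} Cut $X_k$ after layer $L$. The finite tree survives at $p'$ by (a). For large $L$ it does not survive at $p$, since otherwise (b) and Eq.~(\ref{gap}) would make $X_k$ survive there. By Eq.~(\ref{gap}) and right-continuity, its first layer jumps from $0$ to more than $1/20$ at some $p_0\in(p,p']$.

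It remains to show that the $n_k$ are finite, that all layers are active, and that Eq.~(\ref{crit}) holds. We do so in two regimes.

\subsection{Strong partial interdependence}\label{small}

Let $\lambda\le\lambda_0$, where $\lambda_0$ is a sufficiently small absolute constant, and let $p_*\le p<1$. By Eq.~(\ref{nu}), $\nu\le\lambda$. For $s\ge4$, testing the value $0.9(\kappa+s)$ in Eq.~(\ref{leaf}) gives
\begin{equation}
0.9(\kappa+s)\le\sigma(s)\le\kappa+s,\qquad \eta(s)\le\nu+e^{-0.9s}.\label{leafbound}
\end{equation}

Take $K=\lfloor1/(10\lambda)\rfloor$ and consider any surviving chain without leaves before layer $K$. From $B_2>1/\lambda$ and $B_{i+1}\ge B_i-1$ we get $B_i-1\ge0.9/\lambda$ for $2\le i\le K$. Equation (\ref{Phi}) then gives $s_i\ge0.9F_{i-1}$. Since $F_{i-1}\le i$, for $2\le i<K$ we have
\[
F_i-F_{i-1}\ge1-\nu F_{i-1}-F_{i-1}e^{-0.9F_{i-1}}\ge1-0.1-0.41>2/5 .
\]
Hence $F_{K-1}\ge2K/5$ and $s_K\ge1/(30\lambda)$. Define $Y_k=\lambda F_k/\nu$. Equation (\ref{Phi}) gives $Y_K\ge rs_K\ge r/(30\lambda)$, and trivially $Y_K\ge\lambda/\nu$. The geometric mean of these bounds gives $Y_K\ge1/(6\sqrt\nu)$.

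We prove by induction that every $k$-admissible chain satisfies
\begin{equation}
Y_k\ge\frac{1}{12\sqrt\nu},\qquad\text{and}\qquad s_k\ge\frac{1}{24\sqrt\nu}\quad\text{if }k>K .\label{ind}
\end{equation}
Assume this for $k$. By Eq.~(\ref{leafbound}), $\eta(s_K)\le1/4$, and $\eta(s_k)\le2\nu$ if $k>K$.

On a tail without leaves take the constant value $s^0=2\ln(1/\nu)$. Its weight is $A^0=(1-\nu)(1-\nu^2)$, and it returns $B^0=1/(1-A^0)\ge1/(\nu+\nu^2)$. If it receives $\omega(s_k)F_k$, all its forward messages are at least $\min(\omega F_k,B^0)\ge F_k/2$. Thus $\Phi_i\ge Y_k/8\ge s^0$ on the tail, which is therefore a subsolution. Equation (\ref{G1}) gives
\[
\nu(B_{k+1}-1)\ge1-\eta(s_k)-2\nu\ge1/2 .
\]
It follows that $s_{k+1}\ge Y_k/2$, so that $n_{k+1}$ is finite. It also follows that
\[
A_{k+1}=\frac{B_{k+1}-1}{B_{k+2}}\ge1-\eta(s_k)-2\nu .
\]
For $k=K$ this gives $Y_{K+1}\ge Y_K/2$. For $k>K$ it gives $F_{k+1}\ge1+(1-4\nu)F_k\ge\min(F_k,1/(4\nu))$, and so $Y_{k+1}\ge\min(Y_k,1/(4\nu))$. This completes the induction.

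Now let $j\ge K+2$ in the complete greedy chain. Since $F_{j-1}\ge3/2$, Eq.~(\ref{Phi}) gives $s_{j-1}/s_j\ge1-1/F_{j-1}\ge1/3$. Hence $\sigma_{j-1}\ge0.3\sigma_j$ by Eq.~(\ref{leafbound}), and $n_j\le6e^{0.7\sigma_j}$ by Eq.~(\ref{count}).

Take $h=3\nu$, so that $e^{-4h}\ge0.9$. The first two conditions in Eq.~(\ref{crit}) follow from Eqs.~(\ref{leafbound}) and (\ref{ind}). The left-hand side of the third is at most
\[
\mu(0.9s_j)+24\,\sigma_je^{-0.2\sigma_j}.
\]
Both $s_j$ and $\sigma_j$ are at least $1/(27\sqrt\nu)$, so this is less than $\nu/8$ when $\lambda_0$ is small enough.

\subsection{The case $c=20$, $r=0.9$}\label{example}

The construction also works at moderate parameter values. Let $c=20$, $r=0.9$ and $0.99\le p<1$. Then $\lambda/r=2/9$, $0.891\le rp\le0.9$ and $\nu\ge0.1$. Substitution in Eq.~(\ref{leaf}) shows that
\begin{equation}
\sigma(2.2)\ge3.8,\quad \sigma(7.7)\ge8.8,\quad \sigma(12)\ge12.7,\quad \omega(2.2)\ge0.97,\quad \omega(7.7)\ge0.9908 .
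\end{equation}
The tail $(3,4,5,5,\dots)$ of Eq.~(\ref{table}) is a subsolution whenever it receives a message of at least $1.9$. Indeed, its first three values of $\lambda pF_{i-1}B_{i+1}$ are then at least $3.2$, $4.4$ and $5.6$, and the later ones are larger. It returns $B^0\ge8.28$.

Take $K=4$. In a surviving chain without leaves before layer $4$, the inequalities $\phi(s)\ge1+s/2$ and $F_1-1\le0.9s_1$ give $B_2\ge5+\frac{25}{9}(F_1-1)$. They also give
\[
B_3=\frac{\phi(s_2)}{\lambda pF_1}\ge\frac{5}{F_1}+\frac59(B_2-1)\ge\frac{5}{F_1}+1.54F_1+0.67\ge6.2 .
\]
Hence $B_4\ge(B_3-1)/0.9\ge5.77$. Equations (\ref{FB}) and (\ref{Phi}) now yield, in turn,
\[
s_2\ge8/9,\quad F_2\ge1.52,\quad s_3\ge1.75,\quad F_3\ge2.11,\quad s_4\ge2.2 .
\]
Finally $A_4\ge\nu(B_4-1)\ge0.477$, so $F_4\ge2$.

Suppose that a $k$-admissible chain has $s_k\ge2.2$ and $F_k\ge2$. Then $\omega(s_k)F_k\ge1.9$, and Eq.~(\ref{G1}) gives $B_{k+1}>8$. Thus $s_{k+1}\ge\frac{14}{9}F_k\ge3.1$, and $n_{k+1}$ is finite. By Eq.~(\ref{G2}), $A_{k+1}\ge0.891\,g(3.1)\,(0.97)^2\ge0.8$. So $F_{k+1}\ge1+0.8F_k\ge2$, and the induction continues.

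In the complete greedy chain we obtain $\liminf F_j\ge5$, and hence $s_j\ge7.7$ for large $j$. Applying Eq.~(\ref{G2}) again gives $A_j\ge0.891\,g(7.7)\,(0.9908)^2\ge0.874$ for large $j$. Therefore $\liminf F_j\ge7.9$, and eventually $s_j\ge12$ and $12.7\le\sigma_j\le20$.

Take $h=0.01$. The first two conditions in Eq.~(\ref{crit}) hold. Using Eq.~(\ref{count}) and $\sigma_je^{-4h}\ge\sigma_j-0.8$, the left-hand side of the third is at most
\[
\mu(11.7)+80\,e^{0.8}\times6\,e^{-12.7}<0.004<\nu/8 .
\]

\section{Random supernetwork}

We draw ${\cal G}$ from the configuration model with superdegree distribution $P(q)$, discarding self-loops and repeated links. We assume that $P(q)>0$ for all $q\ge1$, that $\langle q\rangle<\infty$, and that $\langle q(q-1)\rangle>\langle q\rangle$, where the left-hand side may be infinite. Supercritical Poisson and scale-free supernetworks are included. The order parameter is
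\begin{equation}
S^{(M)}(p)=\frac1M\sum_{\alpha\in\,\text{giant}}S_\alpha(p),
\end{equation}
where the sum runs over the giant component of ${\cal G}$. We leave out the finite components because they are separate systems. They add a nondecreasing function of $p$, which cannot remove a jump or a singularity of the form (\ref{sqrt}).

We use the following known result \cite{BR,vdH}. As $M\to\infty$, the fraction of vertices that lie in the giant component and have a given neighborhood of fixed radius converges in probability. The limit is the probability that the associated branching process has this neighborhood and is infinite. Consequently every finite tree attached to a hub, in particular every tree of Secs.~\ref{chain} and \ref{leaves}, occurs in the giant component with positive density.

\subsection{Below the chain threshold}

Fix $\bar p<p_*$ with $\bar p\le1$, and choose $L$ with $\theta_L>\bar p$. Let $p\le\bar p$. The giant component contains hubs, so each of its active clusters contains a layer $\alpha_1$ with an inactive neighbor.

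Suppose that $\alpha_1,\dots,\alpha_L$ is a nonbacktracking walk through active layers. Replacing all messages from side branches by one shows that $(s_{\alpha_1},\dots,s_{\alpha_L})$ is a subsolution for the chain of length $L$. This contradicts $p<\theta_L$. Every active cluster is therefore a tree of diameter less than $2L$, with superdegrees less than $Q$.

For a layer $\alpha$, take its neighborhood of radius $2L$, remove the hubs, and let $T$ be the component of $\alpha$, treated as insulated. For all but $o(M)$ layers this is one of finitely many rooted trees. Let $S_T(p)$ be the fraction of nodes in the mutual component at its root, with $S_T=0$ if $\alpha$ is a hub. Then $S_T\le S_\alpha$ by (a), and equality holds because $T$ contains the active cluster of $\alpha$. Hence $S^{(M)}$ converges in probability to the finite sum
\begin{equation}
S(p)=\sum_T\pi_T\,S_T(p),\qquad p\le\bar p,\label{sum}
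\end{equation}
where $\pi_T>0$ is the limiting density of layers of type $T$ in the giant component.

Each $S_T$ is defined by a first-order formula in polynomials and exponentials. A function of one variable of this kind is analytic outside a finite set \cite{DM}. Thus $S$ has finitely many transitions, that is points of nonanalyticity, in $(0,\bar p]$.

The onset is explicit. For $p<\theta_2$ all active clusters are single layers. A layer whose $q$ neighbors are inactive is active only if $cpt^q>1$, and for $p<\theta_2$ this requires $q=1$. Therefore
\begin{equation}
S(p)=\frac{\pi_1}{c}\,s,\qquad s=\kappa p\,(1-e^{-s}),\label{onset}
\end{equation}
where $s$ is the greatest root and $\pi_1$ is the density of leaves in the giant component.

Finally, let $p_*\le1$. We show that every $\theta_L$ is a transition, so that no cancellation occurs in Eq.~(\ref{sum}). Take $\theta_L<\bar p<p_*$ and suppose that $S$ is analytic at $\theta_L$. The $S_T$ are nondecreasing, so each is Lipschitz near $\theta_L$. Equation (\ref{sqrt}) is then impossible, and every root that is active at $\theta_L$ has $\chi<1$.

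Replace each $S_T$ by its analytic branch from Sec.~\ref{hybrid}, or by zero if its root is inactive at $\theta_L$. The resulting analytic function $\tilde S$ equals $S$ just below $\theta_L$, and each of its terms is a lower bound just above. One of the types is the chain of length $L$ rooted at its first layer. Its branch is zero, while its $S_T$ is positive for $p>\theta_L$. So $S-\tilde S$ vanishes on one side of $\theta_L$ and is positive on the other, which contradicts analyticity.

\subsection{Above the chain threshold}

Consider either regime of Secs.~\ref{small} and \ref{example}. For any $p<p'<1$ in the corresponding interval, we constructed a finite tree whose first layer jumps at some $p_0\in(p,p']$. Let $D$ be the set of these points $p_0$. It is countable, dense in the interval, and determined by $c$ and $r$.

Copies of this tree attached to hubs have positive density, and all of them jump at exactly $p_0$. Each copy obeys Eq.~(\ref{sqrt}), and every other $S_\alpha$ is nondecreasing in $p$. For each $p_0\in D$ there are therefore constants $\Delta,b,\varepsilon>0$, independent of $M$, such that with probability tending to one
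\begin{equation}
\begin{aligned}
S^{(M)}(p_0)-S^{(M)}(p)&\ge\Delta&&\text{for all }p<p_0,\\
S^{(M)}(p)-S^{(M)}(p_0)&\ge b\sqrt{p-p_0}&&\text{for }p_0\le p\le p_0+\varepsilon .
\end{aligned}\label{main}
\end{equation}
The first layer of each tree has superdegree two. Hence Eq.~(\ref{main}) holds even if the order parameter counts only the layers with $q=2$.

\subsection{Percolation properties of the random supernetwork}\label{summary}

For Poisson layers, $0<r<1$, and any $P(q)$ satisfying the assumptions above, we have shown the following in the limit $M\to\infty$.
\begin{itemize}
\item The giant component of the supernetwork has active layers if and only if $p>1/[c(1-r)]$. The onset is continuous and is given by Eq.~(\ref{onset}).
\item For every $\bar p<p_*$, the order parameter on $(0,\bar p]$ is the finite sum (\ref{sum}) and has finitely many transitions.
\item The number of transitions is infinite if and only if $p_*\le1$, which is always the case for $c(1-r)^2\ge1$. The transitions then include $\theta_1<\theta_2<\cdots$, and $p_*$ is their first accumulation point. If $p_*\le1$ and $c(1-r)^2<1/4$, all but finitely many $\theta_L$ are hybrid.
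\item There is an absolute constant $\lambda_0>0$ such that, if $c(1-r)^2\le\lambda_0$ and $p_*<1$, hybrid transitions satisfying Eq.~(\ref{main}) are dense in the whole interval $[p_*,1]$. By Eq.~(\ref{window}), $p_*<1$ holds in this regime whenever $c(1-r)>7$.
\item For $c=20$ and $r=0.9$, percolation starts at $p=1/2$, the transitions accumulate at $p_*\le0.99$, and hybrid transitions are dense in $[0.99,1]$.
\item The points $\theta_L$ and $p_*$ and the dense set $D$ do not depend on $P(q)$.
\end{itemize}

\section{Conclusions}

We have analyzed percolation in a network of networks with random matching of nodes, keeping the random supernetwork fixed. Multiple transitions do occur, as proposed in Ref.~\cite{BD3}, but they are not indexed by the superdegree. They belong to finite trees of layers insulated by inactive ones. Below the threshold $p_*$ of a long chain only finitely many trees matter. From $p_*$ on, infinitely many do, and for strong partial interdependence their hybrid transitions leave no interval of $[p_*,1]$ on which the order parameter is continuous. This separates the fixed supernetwork from the configuration model of Ref.~\cite{BD2}, with which it was thought to share its solution.

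Several questions remain open. The constant $\lambda_0$ given by our estimates is very small, and the example with $\lambda=0.2$ suggests that it can be greatly improved. The jumps are carried by rare subgraphs, and we have not estimated their sizes. Equation (\ref{main}) bounds the singularity from below and does not determine its exponent. Above $p_*$ our results hold for all large $M$, and hence for every limiting curve, but we have not shown that this curve is unique. It would also be interesting to know whether dense transitions occur in supernetworks without leaves.

\end{document}
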